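# A short proof of the rate-splitting theorems for fading channels with imperfect channel-state information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastore, Koch and Fonollosa sharpened Médard's capacity lower bound by splitting a Gaussian input into layers. They computed the supremum of the resulting bounds and proved that it is tight at high SNR when the estimation error is Gaussian and vanishing. We give short, self-contained proofs of both theorems in full generality, including non-Gaussian errors. The first needs one application of Jensen's inequality and a telescoping sum. The second rests on data processing and one integration by parts. The proofs also give explicit error bounds and remove some hypotheses. As a by-product, two layers already suffice for the high-SNR theorem.

## 1. The theorems

Consider the channel
$$
Y=HX+Z,\qquad H=\hat H+\tilde H,
$$
where the receiver knows $\hat H$, and $X$, $Z$ and $(\hat H,\tilde H)$ are independent. We rescale the Gaussian input to unit power, so
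$$
X\sim\mathcal{CN}(0,1),\qquad Z\sim\mathcal{CN}(0,\varepsilon),\qquad \varepsilon=1/\rho,
$$
where $\rho=P/N_0$ is the SNR. Logarithms are natural. Put
$$
a=|\hat H|^2,\qquad v=\mathsf E\bigl[|\tilde H|^2\mid\hat H\bigr].
$$
We assume that $\mathsf E[a]<\infty$, $v<\infty$ and $\mathsf E[\tilde H\mid\hat H]=0$. Let $W$ be a unit-mean exponential variable independent of $\hat H$, and write
$$
A=a+v+\varepsilon,\qquad B=vW+\varepsilon,\qquad I=I(X;Y\mid\hat H).
$$

An *$L$-layering* $Q$ is a partition $0=t_0<\dots<t_L=1$, with mesh $|Q|=\max_\ell(t_\ell-t_{\ell-1})$. It splits the input as $X=X_1+\dots+X_L$, with independent $X_\ell\sim\mathcal{CN}(0,t_\ell-t_{\ell-1})$. The rate-splitting lower bound on $I$ is
$$
R[Q]=\sum_{\ell=1}^L\mathsf E\log\left(1+\frac{a(t_\ell-t_{\ell-1})}{v\bigl|\sum_{i<\ell}X_i\bigr|^2+v(t_\ell-t_{\ell-1})+(a+v)(1-t_\ell)+\varepsilon}\right).\tag{1}
$$
Let $R_L^\star$ be the supremum of $R[Q]$ over all $L$-layerings, and let $R^\star=\sup_LR_L^\star$.

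**Theorem 1** ([1, Theorem 4]). *Let $\Theta(x)=x^{-1}\log(1+x)$, with $\Theta(0)=1$. Then*
$$
R^\star=\lim_{L\to\infty}R^\star_L=F,\qquad\text{where}\quad F:=\mathsf E\left[\frac aA\,\Theta\!\left(\frac{v(W-1)-a}{A}\right)\right].
$$

For the second theorem, let $\varphi$ be the conditional entropy power of the error. On $\{\hat H=\xi\}$ it equals $e^{h(\tilde H\mid\hat H=\xi)}/(\pi e)$, and it is $0$ if the conditional law has no density. Thus $0\le\varphi\le v$. In the ratio $v/\varphi$ we read $0/0=1$ and $c/0=\infty$ for $c>0$. The upper bound on $I$ considered in [1] is
$$
I_{\rm up}=\mathsf E\log\frac{A}{\varphi W+\varepsilon}.
$$

**Theorem 2** (cf. [1, Theorem 5, Remark 2, Corollary 6]). *Let the law of $(\hat H,\tilde H)$ depend on $\rho$, while the law of $H$ does not. Let $M_\rho$ be the supremum of $v/\varphi$ over the values of $\hat H$. Suppose that*
$$
\lim_{\rho\to\infty}\mathsf E[v]=0,\qquad \limsup_{\rho\to\infty}M_\rho\le M<\infty .
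$$
*Then*
$$
\limsup_{\rho\to\infty}\,(I-R^\star)\le\log(M)\,\Pr\{H\ne0\},
$$
*and the same holds with $I_{\rm up}$ in place of $I$. If $\tilde H$ is circularly-symmetric Gaussian given $\hat H$, both differences tend to $0$.*

## 2. Previous work and what is new

The one-layer bound is due to Médard [2]. The bounds (1) and both theorems are due to Pastore, Koch and Fonollosa [1]. Their proofs occupy Appendices II–IV of that paper.

- **Theorem 1** is proved there using a refinement lemma, a continuity lemma and an approximation of arbitrary layerings by equal-power ones. The limit is then evaluated with two applications of Fatou's lemma, a second-order estimate of the logarithm and a perturbed Riemann sum.
- **Theorem 2** is proved by conditioning on $H\ne0$, applying the entropy-power inequality and truncating both $\hat H$ and $W$. The gap is split into five terms, each with its own limiting argument. Three further lemmas and a logarithmic moment bound are needed.

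I know of no simpler earlier proof. Related bounds appear in [3] and [4]. I recall that [5] and [6] extend the construction to multiple antennas, but I have not been able to consult those two texts.

**The new proofs** replace all of the steps above by direct derivations of two inequalities, valid at every SNR:
$$
0\le F-R[Q]\le\rho\,\mathsf E[a]\,|Q|,\tag{2}
$$
$$
\max(I,I_{\rm up})-F\le\mathsf E\log\frac v\varphi+\mathsf E\,\frac v{a+v+\varepsilon}.\tag{3}
$$
No lemma of [1] is assumed, and the entropy-power inequality is not used. From information theory we need only the chain rule, the nonnegativity of relative entropy, and data processing: passing two laws through the same channel does not increase their relative entropy.

The conclusions are also stronger than those of [1] in three ways.

1. The explicit error bounds in (2) and (3) do not appear in [1].
2. Theorem 2 drops the assumptions $\mathsf E|H|^2=1$ and $v\le1$. Its statement about $I_{\rm up}$ also drops the assumption $\Pr\{H=0\}=0$.
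3. Theorem 2 remains true with $R^\star_2$ in place of $R^\star$ (Section 5).

The observation that the gain from layering comes from Jensen's inequality is from [1]. Integrating over a continuum of Gaussian increments is a familiar device; see, for example, [7]. The data-processing step in Section 4 is the standard fact that adding Gaussian noise does not increase non-Gaussianness. The integration by parts is the Stein identity for the exponential law.

## 3. Proof of Theorem 1

It suffices to prove (2). Applying its left half to all layerings and its right half to $t_\ell=\ell/L$ gives
$$
F-\rho\,\mathsf E[a]/L\le R^\star_L\le R^\star\le F .
$$
Every term of (2) is an average over $\hat H$. We therefore fix the value of $\hat H$ and treat $a$ and $v$ as constants.

Let $(S_t)$ be complex Brownian motion, so $S_0=0$ and the increments $S_t-S_s\sim\mathcal{CN}(0,t-s)$ over disjoint intervals are independent. Take $X_\ell=S_{t_\ell}-S_{t_{\ell-1}}$, and set
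$$
D_t=v|S_t|^2+(a+v)(1-t)+\varepsilon,\qquad f(t)=\mathsf E\,\frac a{D_t}\in[0,\rho a].
$$
For $0\le s\le u\le1$ we have $\mathsf E\bigl[|S_u|^2\mid S_s\bigr]=|S_s|^2+u-s$. Hence
$$
0<\mathsf E[D_u\mid S_s]=D_s-a(u-s)\le D_s .
$$
This and Jensen's inequality for $x\mapsto1/x$ give
$$
f(s)\;\le\; g(s,u):=\mathsf E\,\frac{a}{D_s-a(u-s)}\;\le\; f(u).\tag{4}
$$
In particular, $f$ is nondecreasing.

For a layer $[s,t]=[t_{\ell-1},t_\ell]$, the denominator in (1) equals $D_s-a(t-s)$. The layer therefore contributes
$$
r(s,t)=\mathsf E\log\frac{D_s}{D_s-a(t-s)}=\int_s^tg(s,u)\,du\tag{5}
$$
to $R[Q]$. By (4),
$$
0\le\int_s^tf(u)\,du-r(s,t)\le|Q|\,\bigl(f(t)-f(s)\bigr).
$$
Summing over the layers, the right side telescopes:
$$
0\le\int_0^1f(u)\,du-R[Q]\le|Q|\,\bigl(f(1)-f(0)\bigr)\le\rho a\,|Q| .
$$

Finally, $|S_u|^2$ has the law of $uW$, so $D_u$ has the law of
$$
m_u:=(1-u)A+uB.
$$
Since $B-A=v(W-1)-a$,
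$$
\int_0^1f(u)\,du=\mathsf E\int_0^1\frac{a\,du}{m_u}=\mathsf E\left[\frac aA\,\Theta\!\left(\frac{B-A}A\right)\right]=F.\tag{6}
$$
This proves (2). ∎

**Why $R^\star\le I$.** For completeness we include Médard's argument, applied layer by layer as in [1]. Given $\hat H$ and $X_1,\dots,X_{\ell-1}$, the output $Y$ has mean $\hat HS_s$ and second moment $(a+v)(|S_s|^2+1-s)+\varepsilon$. Its variance is thus $D_s$. Its covariance with $X_\ell$ has squared modulus $a(t-s)^2$. So the best affine estimate of $X_\ell$ from $Y$ has mean-square error
$$
(t-s)\bigl(1-a(t-s)/D_s\bigr).
$$
The conditional entropy of $X_\ell$ given $Y$ is at most the entropy of a Gaussian with this variance. Therefore
$$
I(X_\ell;Y\mid\hat H,X_1,\dots,X_{\ell-1})\ge r(s,t),
$$
and the chain rule gives $I\ge R[Q]$. In particular, $R^\star$ is a lower bound on capacity.

## 4. Proof of Theorem 2

In Steps 1 and 2 we again fix $\hat H$, so that $a$, $v$ and $\varphi$ are constants. We compare all quantities with
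$$
J=\mathsf E\log(A/B).
$$

**Step 1: data processing.** We claim that
$$
I\le J+\log\frac v\varphi,\qquad J\le I_{\rm up}\le J+\log\frac v\varphi .\tag{7}
$$
If $v=0$, then $I=I_{\rm up}=J$, so let $v>0$. The bounds on $I_{\rm up}$ follow from $(\varphi/v)B\le\varphi W+\varepsilon\le B$.

For the bound on $I$ we may assume $\varphi>0$. If $\mathsf E|U|^2=\sigma^2$, the relative entropy of the law of $U$ with respect to $\mathcal{CN}(0,\sigma^2)$ is $\log(\pi e\sigma^2)-h(U)$. Fix $x\in\mathbb C$, and pass both the law of $\tilde H$ and $\mathcal{CN}(0,v)$ through the channel $y\mapsto xy+Z$. Data processing gives
$$
\log\bigl(\pi e(v|x|^2+\varepsilon)\bigr)-h(x\tilde H+Z)\le\log(\pi ev)-h(\tilde H)=\log\frac v\varphi .
$$
Now $h(x\tilde H+Z)=h(Y\mid X=x)$, and $|X|^2$ has the law of $W$. Thus
$$
h(Y\mid X)\ge\mathsf E\log(\pi eB)-\log(v/\varphi).
$$
Also $h(Y)\le\log(\pi eA)$, because $\mathsf E|Y|^2=A$. Subtracting proves (7).

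**Step 2: integration by parts.** We claim that
$$
0\le J-F\le v/A.\tag{8}
$$
We use the elementary integrals
$$
\int_0^1\frac{A-B}{m_u}\,du=\log\frac AB,\qquad\int_0^1\frac{du}{m_u^2}=\frac1{AB}.
$$
Since $A-B=a+v(1-W)$, the first integral and (6) give
$$
J-F=\int_0^1\mathsf E\,\frac{v(1-W)}{m_u}\,du .
$$
Fubini's theorem applies because $m_u\ge\varepsilon$.

As $(we^{-w})'=(1-w)e^{-w}$, integration by parts gives
$$
\mathsf E[(1-W)\psi(W)]=-\mathsf E[W\psi'(W)]
$$
whenever $\psi$ and $\psi'$ are bounded and continuous on $[0,\infty)$. Take $\psi(W)=v/m_u$, whose derivative in $W$ is $-uv^2/m_u^2$. Then
$$
J-F=\mathsf E\int_0^1\frac{u\,v^2W}{m_u^2}\,du\;\le\;\mathsf E\,\frac{v^2W}{AB}\;\le\;\frac vA,
$$
using $u\le1$ and then $vW\le B$. The integrand is nonnegative, so (8) holds.

Adding (7) and (8) and averaging over $\hat H$ proves (3).

**Step 3: the limit.** Now let $\hat H$ be random, and take $\rho$ so large that $M_\rho<\infty$. Wherever $v>0$ we then have $\varphi>0$, so $H$ has a conditional density given $\hat H$. Hence
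$$
\Pr\{v>0,\ H=0\}=0.\tag{9}
$$
Since $\log(v/\varphi)=0$ when $v=0$, the first term of (3) satisfies
$$
\mathsf E\log\frac v\varphi\le\log(M_\rho)\Pr\{v>0\}\le\log(M_\rho)\Pr\{H\ne0\}.\tag{10}
$$

For the second term, fix $c>0$. Almost surely,
$$
\frac vA\le\mathbf 1\{0<|H|\le2c\}+\frac{v+|\tilde H|^2}{c^2}.
$$
Indeed, the left side is at most $1$, and by (9) it vanishes when $H=0$. When $|H|>2c$, either $|\tilde H|>c$, or $|\hat H|>c$ and so $A>c^2$. Taking expectations,
$$
\mathsf E[v/A]\le\Pr\{0<|H|\le2c\}+2\,\mathsf E[v]/c^2 .
$$
The law of $H$ does not depend on $\rho$. Letting $\rho\to\infty$ and then $c\downarrow0$ therefore gives
$$
\mathsf E[v/A]\to0.\tag{11}
$$

Since $R^\star=F$, the claimed bound follows from (3), (10) and (11). For circularly-symmetric Gaussian errors, $\varphi=v$ and we may take $M=1$. Both differences are nonnegative: $I\ge R^\star$ by Section 3, and $I_{\rm up}\ge R^\star$ by (7) and (8). So both tend to $0$. ∎

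## 5. Two by-products

Neither result in this section is needed above.

**Two layers suffice.** *Theorem 2 holds with $R_2^\star$ in place of $R^\star$.*

*Proof.* Fix $\hat H$ and $0<\delta<1$. Let $Q$ be the layering $0<1-\delta<1$, and put
$$
B'=v\bigl((1-\delta)W+\delta\bigr)+\varepsilon .
$$
By (5),
$$
R[Q]=\log\frac{A}{\delta a+v+\varepsilon}+\mathsf E\log\frac{\delta a+B'}{B'} .
$$
We have $\varepsilon\le B'\le B(1+\delta/W)$ and $\delta a+B'\ge\delta A$. Therefore
$$
J-R[Q]=\mathsf E\log\frac{B'}B+\mathsf E\log\frac{\delta a+v+\varepsilon}{\delta a+B'}
\le\mathsf E\log\Bigl(1+\frac\delta W\Bigr)+\log\Bigl(1+\frac v{\delta A}\Bigr).
$$
In the first term use $\log(1+x)\le\sqrt x$ and $\mathsf E[W^{-1/2}]=\sqrt\pi$. In the second use $\log(1+x)\le x$. Adding (7) and averaging over $\hat H$ gives
$$
\max(I,I_{\rm up})-R^\star_2\le\mathsf E\log\frac v\varphi+\sqrt{\pi\delta}+\frac{\mathsf E[v/A]}{\delta}.
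$$
Let $\rho\to\infty$, using (10) and (11), and then let $\delta\downarrow0$. The differences remain nonnegative because $R_2^\star\le R^\star$. ∎

**Refinement helps** ([1, Lemma 2]). *Adding a point to a layering strictly increases $R[Q]$ if $\Pr\{av>0\}>0$, and leaves it unchanged otherwise.*

*Proof.* Fix $\hat H$. By (5), inserting $s'$ into the layer $[s,t]$ changes $R[Q]$ by
$$
\int_{s'}^t\bigl(g(s',u)-g(s,u)\bigr)\,du .
$$
Given $S_s$, the variable $D_{s'}-a(u-s')$ has mean $D_s-a(u-s)$, and it is nonconstant exactly when $v>0$. By Jensen's inequality, the integrand is positive if $av>0$ and zero otherwise. Now average over $\hat H$. ∎
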